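\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\n}{\mathbf{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}_g}

\begin{document}
\title{Small Global Solutions of the Planar Faddeev Model by Conformal Compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lei, Lin and Zhou that the Faddeev model for maps from $\R^{1+2}$ to $\Sp$ is globally well-posed for small, smooth, compactly supported data. After a rescaling of the unknown, the Lagrangian extends smoothly to the Einstein cylinder, up to a divergence. The theorem then follows from local existence theory, without any decay estimate. Smallness is needed only in $H^4\times H^3$.
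\end{abstract}

\section{Introduction}

We work on $\R^{1+2}$ with coordinates $(t,x)$ and metric $\eta=dt^2-dx_1^2-dx_2^2$. We write $r=|x|$, $\partial=(\partial_t,\nabla)$, $\Box=\partial_t^2-\Delta$ and $\langle a\rangle=(1+a^2)^{1/2}$. Repeated indices are summed.

For a map $\n:\R^{1+2}\to\Sp$, put $F_{\mu\nu}=\n\cdot(\partial_\mu\n\wedge\partial_\nu\n)$, so that $\partial_\mu\n\wedge\partial_\nu\n=F_{\mu\nu}\n$. The Faddeev model has the Lagrangian
\begin{equation}\label{L}
\mathcal L(\n)=\frac12\partial_\mu\n\cdot\partial^\mu\n-\frac\kappa4F_{\mu\nu}F^{\mu\nu}
\end{equation}
and the Euler--Lagrange equation
\begin{equation}\label{Faddeev}
\n\wedge\Box\n-\kappa(\partial_\mu F^{\mu\nu})\partial_\nu\n=0.
\end{equation}
We allow any fixed $\kappa\in\R$. This covers both the Lagrangian of \cite{LLZ}, which has $\kappa=1$, and the equation as displayed there, which has $\kappa=-1$.

Faddeev proposed the model as a description of particles by topological solitons. Its Cauchy problem was first treated by Lei, Lin and Zhou \cite{LLZ}, who obtained global solutions for compactly supported data that are small in $H^{11}\times H^{10}$. Liu, Zha and Zhou \cite{LZZ} proved the stability of geodesic solutions, which includes the small data theorem in $H^7\times H^6$. Dong and Lei later treated data without compact support (see the account in \cite{LWW}). For equivariant maps there are results at critical regularity \cite{GNZ} and for large data \cite{Creek,GG}. Our purpose is to give a simpler proof of the main theorem of \cite{LLZ}, in the following form.

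\begin{thm}\label{main}
Let $s\ge2$ be an integer and let $R>0$. There is $\epsilon_0=\epsilon_0(s,R,\kappa)>0$ with the following property. If $\varphi,\psi\in C_0^\infty(\R^2;\R^2)$ are supported in $\{r\le R\}$ and
\begin{equation}\label{small}
\|\varphi\|_{H^{s+2}}+\|\psi\|_{H^{s+1}}\le\epsilon\le\epsilon_0,
\end{equation}
then \eqref{Faddeev} has a unique smooth solution $\n=(u,n_3)$, $u=(n_1,n_2)$, on $\R^{1+2}$ with
\[
u(0)=\varphi,\qquad\partial_tu(0)=\psi,\qquad n_3(0)=\sqrt{1-|\varphi|^2}.
\]
On bounded time intervals, $(u,\partial_tu)$ depends continuously on $(\varphi,\psi)$ in $H^{s+2}\times H^{s+1}$.
\end{thm}

Theorem 1.1 of \cite{LLZ} is the case $s\ge9$. The threshold depends on $R$ there as well, although the notation does not show it: the support enters through the constant $C_\rho$ of their Lemma 4.1, and through the control of weighted $L^1$ norms of the data by Sobolev norms.

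The nonlinearity is cubic and quasilinear, and it contains the undifferentiated unknown. The proof in \cite{LLZ} therefore couples energy estimates for Klainerman's vector fields with null form estimates, $L^1$--$L^\infty$ estimates and a new $L^2$ estimate for $u$. The proof in \cite{LZZ} uses ghost weights together with $L^1$--$L^\infty$ estimates. Related results are those of Katayama \cite{Katayama}, for cubic null systems that are not coupled in the second derivatives, and of Wong \cite{Wong}, who treats semilinear wave maps by energy estimates on hyperboloids.

We use instead the conformal method, which rests on Penrose's compactification \cite{Penrose} and was developed for quasilinear equations by Christodoulou \cite{Chr}. Its closest earlier uses concern wave maps, that is, $\kappa=0$: see Choquet-Bruhat \cite{CB}, the note of Choquet-Bruhat and Gu \cite{CBG} on dimension $1+2$ (cited here from memory), and Chru\'sciel and \L\c{e}ski \cite{CL}. What we add is the observation that the method applies to the full Faddeev model in the plane.

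In two space dimensions the rescaling is $u=\Omega^{1/2}v$, where the conformal factor $\Omega$ vanishes at infinity. For a general equation this produces singular coefficients. But $\mathcal L$ is a function of $u_iu_j$ and $\partial_\mu u_i\partial^\mu u_j$ alone, and we shall see that
\[
u_iu_j=\Omega\,v_iv_j,\qquad\partial_\mu u_i\partial^\mu u_j=\Omega^2K_{ij},\qquad dt\,dx=\Omega^{-3}dV_g,
\]
where $K_{ij}$ is a quadratic form in $(v,dv)$ with smooth coefficients. Each non-quadratic term of $\mathcal L$ carries at least three powers of $\Omega$, so no singularity arises. It remains only to solve a regular equation with small data for a time $\pi$.

The a priori estimates of \cite[Theorem 1.2]{LLZ} play no part in this argument. For completeness we deduce them afterwards, in a stronger form. Let $\Gamma$ stand for the vector fields $\partial_\mu$, $x_1\partial_2-x_2\partial_1$, $t\partial_j+x_j\partial_t$ and $t\partial_t+x\cdot\nabla$.

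\begin{thm}\label{decay}
If $s\ge3$ and $\epsilon_0$ is small enough, the solution in Theorem \ref{main} satisfies, for $t\ge0$ and with $C=C(s,R,\kappa)$,
\begin{align}
\sum_{|\alpha|\le s}|\Gamma^\alpha u(t,x)|&\le C\epsilon\langle t+r\rangle^{-1/2}\langle t-r\rangle^{-1/2},\label{E1}\\
\sum_{|\alpha|\le s}\|\Gamma^\alpha u(t)\|_{L^2}&\le C\epsilon\sqrt{\log(2+t)},\label{E2}\\
\sum_{|\alpha|\le s+1}\|\Gamma^\alpha\partial\n(t)\|_{L^2}&\le C\epsilon(1+t)^{C\epsilon^2}.\label{E3}
\end{align}
\end{thm}

Section 2 recalls the local theory and the conformal map. Section 3 transforms the Lagrangian and proves Theorem \ref{main}. Section 4, which is not needed for that proof, establishes Theorem \ref{decay}.

\section{Preliminaries and Local Theory}

The only existence result we quote is the classical local theorem for symmetric hyperbolic systems; see \cite{Kato} and \cite[Chapter 16, \S\S1--2]{Taylor}.

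\begin{thm}\label{local}
Consider the system
\[
B^0(t,y,U)\partial_tU+B^j(t,y,U)\partial_jU=H(t,y,U),\qquad U(0)=U_0.
\]
Assume that the coefficients are smooth for $|t|\le t_*$, $y\in\R^d$, $|U|\le c$, and independent of $y$ for large $|y|$. Assume that the $B^\mu$ are symmetric, $B^0\ge\frac12I$ and $H(t,y,0)=0$. Let $k>\frac d2+1$ be an integer, $U_0\in H^k$ and $\sup|U_0|<c$.

Then there is a unique local solution in $C_tH^k\cap C^1_tH^{k-1}$. It depends continuously on $U_0$ on compact intervals of existence, and it is smooth if $U_0\in C_0^\infty$. As long as $\|U\|_{H^k}\le1$ and $\sup|U|\le c/2$, it can be continued and obeys the energy inequality
\begin{equation}\label{energy}
\|U(t)\|_{H^k}\le C\|U_0\|_{H^k},
\end{equation}
where $C$ depends only on $t_*$, $k$ and the coefficients. In particular, if $\|U_0\|_{H^k}$ is small enough, the solution exists and satisfies \eqref{energy} on all of $[-t_*,t_*]$.
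\end{thm}

We apply this to wave systems on the cylinder $\R\times\Sp$, with points $z=(T,y)$, $y\in\Sp\subset\R^3$, and metric $g=dT^2-g_{\Sp}$. Put $D_0=\partial_T$ and $D_j=(e_j\wedge y)\cdot\nabla_y$ for $j=1,2,3$. These vector fields are divergence free, $D_0$ commutes with each $D_j$, and the inner product of differentials is
\begin{equation}\label{inner}
\langle df,dh\rangle_g=D_0f\,D_0h-D_jf\,D_jh.
\end{equation}
For $\R^2$-valued $v$, consider a Lagrangian
\begin{equation}\label{Lambda}
\Lambda(z,v,Dv)=\frac12\langle dv_i,dv_i\rangle_g-\frac18|v|^2+N(z,v,Dv).
\end{equation}

\begin{prop}\label{cyl}
Suppose that $N(z,U)$ is smooth for $|T|\le\pi$ and $U=(v,p_0,\dots,p_3)$ near $0$, and that $N=O(|U|^4)$. Let $s\ge2$. For smooth data $(v,\partial_Tv)|_{T=0}$ of sufficiently small norm $\epsilon$ in $H^{s+2}(\Sp)\times H^{s+1}(\Sp)$, the Euler--Lagrange equation of $\Lambda$ has a smooth solution on $[-\pi,\pi]\times\Sp$, and
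\begin{equation}\label{vbound}
|D^\beta v|\le C\epsilon\qquad\text{for }|\beta|\le s.
\end{equation}
\end{prop}

\begin{proof}
The equation is $D_a(\Lambda_{p_a})=\Lambda_v$, that is,
\begin{equation}\label{second}
A^{ab}(z,v,Dv)D_aD_bv=f(z,v,Dv),\qquad A^{ab}=\frac{\partial^2\Lambda}{\partial p_a\partial p_b}.
\end{equation}
The $2\times2$ matrices $A^{ab}$ satisfy $(A^{ab})^{\top}=A^{ba}$. At $U=0$ we have $f=0$ and $(A^{ab})=\operatorname{diag}(I,-I,-I,-I)$. We pass to the first order system
\begin{equation}\label{first}
\begin{cases}
D_0v=p_0,\\
A^{00}D_0p_0+(A^{0j}+A^{j0})D_jp_0+A^{jk}D_jp_k=f,\\
-A^{kj}D_0p_j+A^{kj}D_jp_0=0,\qquad k=1,2,3.
\end{cases}
\end{equation}
It has the form $B^0D_0U+B^jD_jU=H$ with symmetric $B^a$, $B^0(z,0)=I$ and $H(z,0)=0$. For small $U$ the block matrix $(A^{kj})$ is invertible, so the first and last lines give $D_0(p_j-D_jv)=0$. Hence \eqref{first}, with data $U_0=(v,Dv)|_{T=0}$, is equivalent to \eqref{second}.

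To use Theorem \ref{local} as stated, extend the coefficients and $U_0$ to $y\in\R^3\setminus\{0\}$ so that they are constant on rays. Choose $\chi\in C_0^\infty(\R^3\setminus\{0\})$ with $0\le\chi\le1$ and $\chi=1$ on $\Sp$. Replace $B^0,B^j,H,U_0$ by
\[
I+\chi(B^0-I),\quad\chi B^j,\quad\chi H,\quad\chi U_0.
\]
Theorem \ref{local}, with $d=3$, $k=s+1$ and $t_*=\pi$, gives a smooth solution with $\|U(T)\|_{H^{s+1}(\R^3)}\le C\epsilon$. The $D_j$ are tangent to $\Sp$, so its restriction to $\Sp$ solves \eqref{first}. By Sobolev's inequality the spatial derivatives of $U$ of order at most $s-1$ are bounded by $C\epsilon$. The equation gives the same bound for mixed derivatives. Since $U=(v,Dv)$ on $\Sp$, this proves \eqref{vbound}.
\end{proof}

Next we recall Penrose's map. Put
\begin{equation}\label{P}
P=\Big(\frac{1-t^2+r^2}2,\ t,\ x_1,\ x_2,\ \frac{1+t^2-r^2}2\Big),\qquad
\Omega=\frac2{\langle t+r\rangle\langle t-r\rangle}.
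\end{equation}

\begin{lem}\label{penrose}
The formula $(\cos T,\sin T,y)=\Omega P$ defines a diffeomorphism of $\R^{1+2}$ onto
\[
\mathcal D=\{(T,y)\in(-\pi,\pi)\times\Sp:\ \cos T+y_3>0\}.
\]
Under this identification $g=\Omega^2\eta$, $\Omega=\cos T+y_3$, and
\begin{equation}\label{Omega}
\langle d\Omega,d\Omega\rangle_g=\Omega\,(y_3-\cos T),\qquad\Box_g\Omega=2y_3-\cos T.
\end{equation}
On $\{t=0\}=\{T=0\}$ we have $\partial_t=\Omega\,\partial_T$ and $\partial_t\Omega=0$.
\end{lem}

\begin{proof}
Expanding gives $P_1^2+P_2^2=P_3^2+P_4^2+P_5^2=\Omega^{-2}$ and $P_1+P_5=1$. So the map takes values in $\mathcal D$, and $\Omega=\cos T+y_3$. Its inverse is $(t,x)=(\sin T,y_1,y_2)/(\cos T+y_3)$.

Let $Q$ be the bilinear form $\operatorname{diag}(1,1,-1,-1,-1)$. Since $Q(P,P)=0$ and $Q(P,dP)=0$,
\[
g=Q\big(d(\Omega P),d(\Omega P)\big)=\Omega^2Q(dP,dP)=\Omega^2\eta.
\]
The identities \eqref{Omega} follow from $\langle d\Omega,d\Omega\rangle_g=\sin^2T-(1-y_3^2)$ and $\Delta_{\Sp}y_3=-2y_3$. Finally, $\Omega$ and $y$ are even in $t$, and $\sin T=\Omega t$.
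\end{proof}

From now on $\Omega$ also denotes the smooth function $\cos T+y_3$ on the whole cylinder.

\section{Proof of Theorem \ref{main}}

We first confirm the variational form of \eqref{Faddeev}. A compactly supported variation $\xi\perp\n$ changes $F_{\mu\nu}$ by $\partial_\mu b_\nu-\partial_\nu b_\mu$, where $b_\nu=\xi\cdot(\partial_\nu\n\wedge\n)$. Integrating by parts, we find that $\n$ is critical for \eqref{L} exactly when
\begin{equation}\label{extrinsic}
\Box\n+(\partial_\mu\n\cdot\partial^\mu\n)\n=\kappa(\partial_\mu F^{\mu\nu})\,\partial_\nu\n\wedge\n.
\end{equation}
Both sides are orthogonal to $\n$, so applying $\n\wedge{}$ shows that \eqref{extrinsic} is equivalent to \eqref{Faddeev}.

On the upper hemisphere write $\n=(u,\sqrt{1-|u|^2})$, and let $G$ be the $2\times2$ matrix $G_{ij}=\partial_\mu u_i\partial^\mu u_j$. Since
\[
n_3\,\partial_\mu n_3=-u\cdot\partial_\mu u,\qquad n_3F_{\mu\nu}=\partial_\mu u_1\partial_\nu u_2-\partial_\nu u_1\partial_\mu u_2,
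\]
the Lagrangian becomes
\begin{equation}\label{Lu}
\mathcal L=\frac12\tr G+\frac{u\cdot Gu-\kappa\det G}{2(1-|u|^2)}.
\end{equation}
The following identity is the heart of the proof.

\begin{lem}\label{key}
Let $u=\Omega^{1/2}v$ on $\mathcal D$, with $|v|^2<\frac12$. Then
\begin{equation}\label{identity}
\mathcal L\,dt\,dx=\Big\{\Lambda+\frac14\dv\big(\Omega^{-1}|v|^2\nabla_g\Omega\big)\Big\}\,dV_g,
\end{equation}
where $\Lambda$ is given by \eqref{Lambda} with
\begin{gather}
N=\frac{v\cdot Kv-\kappa\,\Omega\det K}{2(1-\Omega|v|^2)},\label{N}\\
K_{ij}=\Omega\langle dv_i,dv_j\rangle_g+\frac12\langle d\Omega,d(v_iv_j)\rangle_g+\frac14(y_3-\cos T)v_iv_j.\label{K}
\end{gather}
\end{lem}

\begin{proof}
We have $du_i=\Omega^{1/2}dv_i+\frac12\Omega^{-1/2}v_i\,d\Omega$. The first identity in \eqref{Omega} gives $\langle du_i,du_j\rangle_g=K_{ij}$, and so $G=\Omega^2K$. Therefore
\[
u\cdot Gu=\Omega^3\,v\cdot Kv,\qquad\det G=\Omega^4\det K,\qquad dt\,dx=\Omega^{-3}dV_g,
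\]
and \eqref{Lu} yields $\mathcal L\,dt\,dx=(\frac12\Omega^{-1}\tr K+N)\,dV_g$. By \eqref{Omega} again,
\[
\dv\big(\Omega^{-1}|v|^2\nabla_g\Omega\big)=\Omega^{-1}\big(\langle d\Omega,d|v|^2\rangle_g+y_3|v|^2\big).
\]
Subtracting half of this from $\Omega^{-1}\tr K$ leaves
\[
\langle dv_i,dv_i\rangle_g+\frac{(y_3-\cos T)-2y_3}{4\Omega}|v|^2=\langle dv_i,dv_i\rangle_g-\frac14|v|^2.\qedhere
\]
\end{proof}

\medskip
\noindent\textbf{Existence}
\medskip

By \eqref{inner} and \eqref{K}, each $K_{ij}$ is a quadratic form in $(v,Dv)$ whose coefficients are smooth on the whole cylinder. Also $|\Omega|\le2$. Hence $N$ is smooth for $|v|^2<\frac12$ and vanishes to fourth order, as Proposition \ref{cyl} requires.

At $t=0$ the Penrose map identifies $\R^2$ with $\Sp$ minus the south pole. Prescribe
\[
v|_{T=0}=\Omega^{-1/2}\varphi,\qquad\partial_Tv|_{T=0}=\Omega^{-3/2}\psi,
\]
extended by zero to that pole. These data are smooth and are supported in a compact subset of the chart that depends only on $R$. Their norm in $H^{s+2}(\Sp)\times H^{s+1}(\Sp)$ is therefore at most $C(s,R)\epsilon$. For small $\epsilon_0$, Proposition \ref{cyl} gives a smooth solution $v$ on $[-\pi,\pi]\times\Sp$, a set which contains $\mathcal D$.

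Define $u=\Omega^{1/2}v$ on $\mathcal D\cong\R^{1+2}$. Compactly supported variations of $u$ correspond to variations of $v$ with compact support in $\mathcal D$, and the divergence in \eqref{identity} does not contribute to these. So $u$ is critical for \eqref{Lu}, and $\n=(u,\sqrt{1-|u|^2})$ is a smooth solution of \eqref{Faddeev} on all of $\R^{1+2}$. By the last assertion of Lemma \ref{penrose}, it has the required data.

\medskip
\noindent\textbf{Uniqueness and continuous dependence}
\medskip

These are local questions. By \eqref{extrinsic}, any smooth solution satisfies $|\Box\n|\le C|\partial\n|$ on each compact set. The energy inequality for $\Box$ on truncated light cones then shows that every smooth solution with our data satisfies
\begin{equation}\label{support}
\n=(0,0,1)\qquad\text{for }r\ge R+|t|.
\end{equation}

Since $\Omega=\sqrt2/|P|$ and $|\partial P|\le C|P|$, we have $|\partial\Omega|\le C\Omega$ and $|\partial(\Omega P)|\le C$. So \eqref{vbound} gives $|u|+|\partial u|\le C\epsilon$ for the solution constructed above. The reduction of \eqref{second} to \eqref{first} applies equally to the Lagrangian \eqref{Lu}, with $\partial_\mu$ in place of $D_a$. Thus $U=(u,\partial u)$ solves a system on $\R^2$ to which Theorem \ref{local} applies, and $\sup|U|\le c/2$ if $\epsilon_0$ is small. That theorem, with $k=s+1$, gives continuous dependence.

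Suppose that a second smooth solution agrees with ours up to some time. By \eqref{support} and continuity, it stays in the region $n_3>0$, $|U|<c$ a little longer, so by Theorem \ref{local} it agrees with ours a little longer. Hence the two solutions coincide. This proves Theorem \ref{main}.\qed

\section{Decay and Energy Estimates}

We now prove Theorem \ref{decay}. The decay comes from the factor $\Omega^{1/2}$, because the fields $\Gamma$ are regular on the cylinder.

\begin{lem}\label{fields}
For each field $\Gamma$ there are smooth functions $h,h^a$ on $\R\times\Sp$ such that $\Gamma\Omega=h\Omega$ and $\Gamma=h^aD_a$ on $\mathcal D$.
\end{lem}

\begin{proof}
The components of $P$ form a basis of the span of $1,t,x_1,x_2,t^2-r^2$, and $\Gamma$ preserves this span. So $\Gamma P=MP$ for a constant matrix $M$. Put $X=\Omega P=(\cos T,\sin T,y)$. From $\Omega=\sqrt2/|P|$ we obtain
\[
\Gamma\Omega=h\Omega,\qquad\Gamma X=MX+hX,\qquad h=-\tfrac12X\cdot MX.
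\]
Take $h^0=X_1\Gamma X_2-X_2\Gamma X_1$ and $h^j=(y\wedge\Gamma y)_j$. These are polynomials in $X$.
\end{proof}

By Lemma \ref{fields} and \eqref{vbound}, $|\Gamma^\alpha u|\le C\epsilon\,\Omega^{1/2}$ for $|\alpha|\le s$. This is \eqref{E1}. Squaring and integrating over $r\le t+R$ gives \eqref{E2}.

For \eqref{E3} we use Lindblad's form of Hardy's inequality \cite{Lindblad}, as do \cite{LLZ,LZZ}. If $w$ is smooth and supported in $r\le t+R$, then
\begin{equation}\label{hardy}
\|\langle t-r\rangle^{-1}w\|_{L^2}\le C\|\nabla w\|_{L^2}.
\end{equation}
Indeed, $\rho=t+R+1-r$ satisfies $1\le\rho\le C\langle t-r\rangle$ on the support. Integration by parts in $r$ gives $\int\rho^{-2}w^2\,r\,dr\le-2\int\rho^{-1}w\,\partial_rw\,r\,dr$, and \eqref{hardy} follows from the Cauchy--Schwarz inequality.

Let $U=(u,\partial u)$. The Euler--Lagrange equation of \eqref{Lu} has the form
\[
A^{\mu\nu}(U)\partial_\mu\partial_\nu u=f(U),\qquad A^{\mu\nu}=\eta^{\mu\nu}I+O(|U|^2),\qquad f=O(|U|^3),
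\]
with $(A^{\mu\nu})^\top=A^{\nu\mu}$. Put $w_\alpha=\Gamma^\alpha u$, $W=\sum_{|\alpha|\le s+1}|\Gamma^\alpha U|$ and
\[
E(t)=\sum_{|\alpha|\le s+1}\int\big(\partial_tw_\alpha\cdot A^{00}\partial_tw_\alpha-\partial_jw_\alpha\cdot A^{jk}\partial_kw_\alpha\big)\,dx.
\]
Then $E$ is comparable to $\sum\|\partial w_\alpha\|_{L^2}^2$. Expressing higher time derivatives at $t=0$ through the equation gives $E(0)\le C\epsilon^2$. Each $[\Gamma,\partial_\mu]$ is a constant combination of the $\partial_\nu$, so \eqref{hardy} gives
\begin{equation}\label{W}
\|\langle t-r\rangle^{-1}W\|_{L^2}\le CE^{1/2}.
\end{equation}

Now commute the equation with $\Gamma^\alpha$, $|\alpha|\le s+1$, recalling that $[\Box,\Gamma]$ is $0$ or $2\Box$. We find that $A^{\mu\nu}\partial_\mu\partial_\nu w_\alpha$ is bounded by a sum of products of at least three factors $|\Gamma^{\beta_i}U|$, with $|\beta_i|\le s+1$ and $\sum|\beta_i|\le s+2$. In each product, all factors but one have $|\beta_i|\le\lfloor\frac{s+2}2\rfloor\le s-1$, so \eqref{E1} applies to them. Hence
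\[
|A^{\mu\nu}\partial_\mu\partial_\nu w_\alpha|\le\frac{C\epsilon^2}{1+t}\,\frac W{\langle t-r\rangle},\qquad|\partial(A^{\mu\nu}(U))|\le\frac{C\epsilon^2}{1+t}.
\]
Multiply $A^{\mu\nu}\partial_\mu\partial_\nu w_\alpha$ by $\partial_tw_\alpha$ and integrate by parts, using the symmetry of $A$ and \eqref{W}. This gives $E'\le C\epsilon^2(1+t)^{-1}E$, and therefore
\[
E^{1/2}\le C\epsilon(1+t)^{C\epsilon^2}.
\]
This is \eqref{E3} for the components $n_1,n_2$.

Finally, $\partial n_3=-u\cdot\partial u/n_3$ is a smooth function of $U$ that vanishes to second order. For $|\alpha|\le s+1$ it follows that
\[
|\Gamma^\alpha\partial n_3|\le C\epsilon\,\Omega^{1/2}W\le C\epsilon\langle t-r\rangle^{-1}W,
\]
and \eqref{W} completes the proof of Theorem \ref{decay}.\qed

\begin{thebibliography}{99}

\bibitem{CB} Y. Choquet-Bruhat, Global existence theorems for hyperbolic harmonic maps, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 46 (1987), 97--111.

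\bibitem{CBG} Y. Choquet-Bruhat and C. H. Gu, Existence globale d'applications harmoniques sur l'espace-temps de Minkowski $M_3$, \emph{C. R. Acad. Sci. Paris S\'er. I} 308 (1989), 167--170.

\bibitem{Chr} D. Christodoulou, Global solutions of nonlinear hyperbolic equations for small initial data, \emph{Comm. Pure Appl. Math.} 39 (1986), 267--282.

\bibitem{CL} P. T. Chru\'sciel and S. \L\c{e}ski, Polyhomogeneous solutions of nonlinear wave equations without corner conditions, arXiv:math/0506423.

\bibitem{Creek} M. Creek, Large-data global well-posedness for the $(1+2)$-dimensional equivariant Faddeev model, arXiv:1310.4708.

\bibitem{GG} D.-A. Geba and M. G. Grillakis, Large data global regularity for the $2+1$-dimensional equivariant Faddeev model, \emph{Differential Integral Equations} 32 (2019), 169--210.

\bibitem{GNZ} D.-A. Geba, K. Nakanishi and X. Zhang, Sharp global regularity for the $2+1$-dimensional equivariant Faddeev model, arXiv:1307.4721.

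\bibitem{Katayama} S. Katayama, Global existence for systems of nonlinear wave equations in two space dimensions, II, \emph{Publ. Res. Inst. Math. Sci.} 31 (1995), 645--665.

\bibitem{Kato} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Rational Mech. Anal.} 58 (1975), 181--205.

\bibitem{LLZ} Z. Lei, F. Lin and Y. Zhou, Global solutions of the evolutionary Faddeev model with small initial data, \emph{Acta Math. Sin. (Engl. Ser.)} 27 (2011), 309--328; arXiv:1203.2696.

\bibitem{Lindblad} H. Lindblad, On the lifespan of solutions of nonlinear wave equations with small initial data, \emph{Comm. Pure Appl. Math.} 43 (1990), 445--472.

\bibitem{LZZ} J. Liu, D. Zha and Y. Zhou, Global nonlinear stability of geodesic solutions of evolutionary Faddeev model, arXiv:1907.07840.

\bibitem{LWW} S. Luo, J. Wang and C. Wei, Global existence of smooth solution to evolutionary Faddeev model with short-pulse data, arXiv:2511.17534.

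\bibitem{Penrose} R. Penrose, Asymptotic properties of fields and space-times, \emph{Phys. Rev. Lett.} 10 (1963), 66--68.

\bibitem{Taylor} M. E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{Wong} W. W. Y. Wong, Small data global existence and decay for two dimensional wave maps, arXiv:1712.07684.

\end{thebibliography}
\end{document}
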